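\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Exp{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\as}{\ \textrm{a.s.}}

\title{A short proof of transience for non-homogeneous random walks with non-integrable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Hryniv, MacPhee, Menshikov and Wade: an adapted
process tends to $+\infty$ if its positive jumps have conditional truncated means of order at least
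$x^{1-\alpha}$, $\alpha \in (0,1)$, and its negative jumps have bounded conditional moments of
some order $\beta > \alpha$. The proof compares a series with an integral along each path, and then
takes expectations. It needs no stopping times, hitting probabilities, or martingale theorems. It
works under a weaker hypothesis, and shows in addition that the process is asymptotic to the
sum of its positive jumps. From one further elementary estimate we recover the same authors'
lower bound on the rate of escape and their existence results for moments of first passage
and last exit times.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A sum of independent, identically distributed (i.i.d.) random variables without a mean tends to
$+\infty$ when the right tail of the summands is sufficiently heavier than the left.
Derman and Robbins \cite{dr} gave an early result of this kind, Kesten \cite{kesten} determined the
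possible types of behaviour, and Erickson \cite{eric} found the integral test that distinguishes them.
Moments of the associated first passage and last exit times were characterized by Kesten and Maller \cite{km}.

Now let $(X_t)_{t \in \Z^+}$, where $\Z^+ := \{0,1,2,\ldots\}$, be any real-valued process adapted to a
filtration $(\F_t)_{t \in \Z^+}$. Hryniv, MacPhee, Menshikov and Wade \cite{hmmw} showed that
neither independence nor the Markov property is needed: one-sided conditional bounds on the
positive and negative jumps already force $X_t \to +\infty$. This is their Theorem~2.1.
(Results of \cite{hmmw} are numbered here as in the arXiv version.)

The proof in \cite{hmmw} has three parts. First, a Lyapunov function decaying like $X_t^{-\delta}$ is
shown to have non-positive drift when $X_t$ is large, by truncating the jumps at a suitable power of $X_t$,
expanding by Taylor's formula, and balancing exponents. Second, the convergence theorem for
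a stopped supermartingale gives a bound on return probabilities. Third, L\'evy's extension of the
Borel--Cantelli lemma shows that $|X_t|$ is unbounded, and two applications of the return bound
then give transience. The subject is treated again in the monograph \cite[\S 5.2]{mpw}, and a similar
scheme underlies the criterion for directional transience in \cite[\S 3]{gmpw}.
We know of no earlier proof along different lines.

In the present paper we replace all three parts by one calculation. Instead of the position $X_t$,
we use as our scale the sum $R_t$ of the positive jumps made before time $t$. Since $R_t$ is monotone,
its jumps cross disjoint intervals, and this gives a bound valid on every path. Taking
expectations in that bound shows that the negative jumps, divided by $R_t$, are summable,
and the theorem follows.

The ingredients have classical sources. The separate treatment of positive and negative jumps goes back to
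\cite{dr}. It is also used for Theorem~2.3 of \cite{hmmw}, where the sum of the positive jumps is bounded below
by its largest term; that step uses a tail condition which the transience theorem does not assume.
Closest to our argument is the i.i.d.\ work of Kesten \cite{kesten} and Erickson \cite{eric}
(see also Pruitt \cite{pruitt}), in which jumps of one sign are compared with the accumulated jumps of the other.
Our bound on $\Exp \sum_t R_t^{-\beta}$ plays the part of Erickson's estimate for the renewal function
in terms of the truncated mean. The comparison with an integral is the one behind the Abel--Dini
theorem on series, and the last step is Kronecker's lemma (see \cite{knopp} for both).
None of these results is assumed below.

\section{Main results}
\label{sec:results}

Let $X_0 = 0$ and $\Delta_t := X_{t+1} - X_t$. We use the notation $a \wedge b := \min \{a,b\}$,
$a \vee b := \max \{a,b\}$, $a^+ := a \vee 0$, and $a^- := (-a) \vee 0$.
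Our main purpose is to prove the following result.

\begin{theo}
\label{trans}
Let $0 < \alpha < 1$ and $\beta > \alpha$. Assume that, for some constants $c, C, x_0 \in (0,\infty)$,
every $t \in \Z^+$, and every $x \geq x_0$,
\begin{align}
\label{neg}
\Exp [ (\Delta_t^-)^\beta \mid \F_t ] & \leq C , \as , \\
\label{pos}
\Exp [ \Delta_t^+ \wedge x \mid \F_t ] & \geq c x^{1-\alpha} , \as
\end{align}
Then, almost surely, $X_t \to +\infty$ and $X_t / \sum_{s=0}^{t-1} \Delta_s^+ \to 1$ as $t \to \infty$.
\end{theo}

\begin{rmk}
\label{rmk1}
Theorem~2.1 of \cite{hmmw} asserts that $X_t \to +\infty$ a.s.\ under (\ref{neg}) and
\begin{equation}
\label{trunc}
\Exp [ \Delta_t^+ \1 \{ \Delta_t^+ \leq x \} \mid \F_t ] \geq c x^{1-\alpha} , \as ,
\end{equation}
for all $t$ and all $x \geq x_0$. For the rate of escape, \cite{hmmw} assumes instead that
\begin{equation}
\label{tail}
\Pr [ \Delta_t^+ > x \mid \F_t ] \geq c x^{-\alpha} , \as
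\end{equation}
Neither of (\ref{trunc}) and (\ref{tail}) implies the other \cite[Remark~2.3]{hmmw}, but each implies (\ref{pos}), because
\[ \Delta_t^+ \wedge x = \Delta_t^+ \1 \{ \Delta_t^+ \leq x \} + x \1 \{ \Delta_t^+ > x \} . \]
In particular, Theorem~\ref{trans} contains Theorem~2.1 of \cite{hmmw}.
\end{rmk}

The quantitative forms of the theorem also have short proofs. For $x \in \R$, define the
first passage time and the last exit time by
\[ \tau_x := \inf \{ t \in \Z^+ : X_t \geq x \} , \qquad
\lambda_x := \sup \{ t \in \Z^+ : X_t \leq x \} , \]
where $\inf \emptyset := \infty$ and $\sup \emptyset := 0$.

\begin{theo}
\label{quant}
Under the hypotheses of Theorem~\ref{trans}, the following hold.
\begin{itemize}
\item[(i)] For each $\eps > 0$, a.s., $X_t \geq t^{1/\alpha} (\log t)^{-(1/\alpha) - \eps}$ for all large enough $t$.
\item[(ii)] $\Exp [ \lambda_x^p ] < \infty$ whenever $x \in \R$ and $0 \leq p < (\beta/\alpha) - 1$.
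\item[(iii)] $\Exp [ \tau_x^p ] < \infty$ whenever $x \in \R$ and $0 \leq p < \beta/\alpha$.
\end{itemize}
\end{theo}

\begin{rmk}
Under (\ref{tail}), part (i) is Theorem~2.3 of \cite{hmmw}. Under (\ref{trunc}), parts (ii) and (iii) are
Theorems~2.6 and~2.4 of \cite{hmmw}, respectively. The upper bounds, the non-existence results for moments, and the results on
strips in \cite{hmmw} have different hypotheses, and we do not revisit them.
\end{rmk}

\section{Proofs for Section \ref{sec:results}}
\label{sec:proofs}

\subsection{Overview}

After a routine observation on conditioning in Section~\ref{sec:prelim}, we prove Theorem~\ref{trans} in
Section~\ref{sec:trans}. Section~\ref{sec:quant} is needed only for Theorem~\ref{quant}.
Increasing $x_0$ if necessary, we assume throughout that $x_0 \geq 1$.

\subsection{Preliminaries}
\label{sec:prelim}

As usual, the constant $x$ in (\ref{pos}) may be replaced by a finite $\F_t$-measurable random variable
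$\xi \geq x_0$. If $\xi$ takes countably many values, this follows by considering each value in turn.
In general, apply that case to $\lceil k \xi \rceil / k$ to get
$\Exp [ \Delta_t^+ \wedge \xi \mid \F_t ] \geq c \xi^{1-\alpha} - 1/k$, a.s., and let $k \to \infty$ through the integers.

\subsection{Proof of Theorem \ref{trans}}
\label{sec:trans}

\begin{proof}
We may suppose that $\beta \leq 1$: if $\beta > 1$, then $u \leq 1 + u^\beta$ for $u \geq 0$, so
(\ref{neg}) holds with $(\beta, C)$ replaced by $(1, 1+C)$. Put $\delta := \beta - \alpha > 0$ and
\[ R_t := x_0 + \sum_{s=0}^{t-1} \Delta_s^+ , \qquad L_t := \sum_{s=0}^{t-1} \Delta_s^- , \]
so that $R_t$ is non-decreasing and $\F_t$-measurable, and $X_t = R_t - x_0 - L_t$.

The interval $[ R_t , R_{t+1} \wedge 2 R_t )$ has length $\Delta_t^+ \wedge R_t$, and these intervals
are disjoint subsets of $[1,\infty)$. Hence, on every path,
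\begin{equation}
\label{key}
\sum_{t=0}^\infty \frac{\Delta_t^+ \wedge R_t}{(2 R_t)^{1+\delta}}
\leq \int_1^\infty \frac{\ud u}{u^{1+\delta}} = \frac{1}{\delta} .
\end{equation}
By (\ref{pos}) with $x = R_t$, the term with index $t$ has conditional mean at least $c \, 2^{-1-\delta} R_t^{-\beta}$
given $\F_t$. So, using first (\ref{neg}) and then the expectation of (\ref{key}),
\begin{equation}
\label{series}
\Exp \sum_{t=0}^\infty \frac{1 + (\Delta_t^-)^\beta}{R_t^\beta}
\leq (1+C) \, \Exp \sum_{t=0}^\infty \frac{1}{R_t^{\beta}}
\leq \frac{2^{1+\delta} (1+C)}{c \delta} < \infty .
\end{equation}
Thus, a.s., $R_t \to \infty$ and $\sum_t ( \Delta_t^- / R_t )^\beta < \infty$; as $\beta \leq 1$, also
$\sum_t \Delta_t^- / R_t < \infty$. Since $R_t$ is non-decreasing, for $t \geq n$ we have
\[ \frac{L_t}{R_t} \leq \frac{L_n}{R_t} + \sum_{s=n}^\infty \frac{\Delta_s^-}{R_s} . \]
Letting $t \to \infty$ and then $n \to \infty$ gives $L_t / R_t \to 0$, a.s.
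Therefore $X_t / R_t \to 1$ and $R_t \to \infty$, a.s., which proves both assertions.
\end{proof}

\subsection{Proof of Theorem \ref{quant}}
\label{sec:quant}

Here $\beta$ has its original value, which may exceed $1$. By (\ref{neg}) and Markov's inequality, for $y > 0$,
\begin{equation}
\label{markov}
\Pr [ \Delta_s^- > y \mid \F_s ] \leq C y^{-\beta} , \as
\end{equation}
The next lemma says that the process is very unlikely to be low unless it has made a large negative jump.
Its proof uses the familiar combination of truncation and an exponential moment, as in Fuk and Nagaev \cite{fn}.
Define the event
\[ A_t (y) := \{ X_t \leq y , \textrm{ and } \Delta_s^- \leq y \textrm{ for all } s < t \} . \]

\begin{lm}
\label{low}
Under the hypotheses of Theorem~\ref{trans}, there is a constant $y_0$ such that, for all $y \geq y_0$ and $t \in \Z^+$,
\[ \Pr [ A_t (y) ] \leq \exp \{ 1 - (c/4) t y^{-\alpha} \} . \]
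\end{lm}
\begin{proof}
Let $b := \beta \wedge 1 > \alpha$. For $v \in [0,1]$, convexity gives $e^{-v} \leq 1 - v/2$ and
$e^v \leq 1 + 2v \leq 1 + 2 v^b$. Hence, for all $u \in \R$,
\[ e^{-u} \1 \{ u \geq -1 \} \leq 1 - \tfrac{1}{2} ( u^+ \wedge 1 ) + 2 (u^-)^b . \]
Take $u = \Delta_s / y$. By (\ref{neg}) and (\ref{pos}), for all $y$ at least some constant $y_0 \geq x_0$, a.s.,
\[ \Exp [ e^{-\Delta_s / y} \1 \{ \Delta_s^- \leq y \} \mid \F_s ]
\leq 1 - (c/2) y^{-\alpha} + 2 (1+C) y^{-b} \leq \exp \{ - (c/4) y^{-\alpha} \} . \]
The indicator of $A_t(y)$ is at most $e \prod_{s=0}^{t-1} \big( e^{-\Delta_s / y} \1 \{ \Delta_s^- \leq y \} \big)$,
so the result follows on conditioning successively on $\F_{t-1}, \ldots, \F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $\eps > 0$, $x \in \R$, and $q \in (1, \beta/\alpha)$. For $t \geq 2$ let
$y_t := t^{1/\alpha} (\log t)^{-(1/\alpha) - \eps}$. Choose $t_0 \geq 2$ so that, for $t \geq t_0$, the sequence $y_t$ is
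increasing and $y_t \geq x \vee y_0$. Since $t y_t^{-\alpha} = (\log t)^{1 + \alpha \eps}$, Lemma~\ref{low}
and the choice of $q$ give a constant $K < \infty$ with
\begin{equation}
\label{bounds}
\Pr [ A_t (y_t) ] \leq K t^{-q} \quad \textrm{and} \quad C y_t^{-\beta} \leq K t^{-q} , \quad \textrm{for all } t \geq t_0 .
\end{equation}

Let $n \geq t_0$. If $X_t \leq y_t$ for some $t \geq n$, then either $A_t (y_t)$ occurs, or
$\Delta_s^- > y_t \geq y_{s \vee n}$ for some $s < t$. So, by (\ref{markov}) and (\ref{bounds}),
\[ \Pr [ X_t \leq y_t \textrm{ for some } t \geq n ]
\leq K \sum_{t=n}^\infty t^{-q} + K \sum_{s=0}^\infty (s \vee n)^{-q} = O ( n^{1-q} ) . \]
Letting $n \to \infty$ proves (i). Since $y_t \geq x$ for $t \geq t_0$, we also obtain
$\Pr [ \lambda_x \geq n ] = O ( n^{1-q} )$. This proves (ii), as $q$ may be arbitrarily close to $\beta/\alpha$.

For (iii), put $m_t := 1 + \sum_{s=0}^{t-1} \Pr [ \tau_x > s ]$ and let $t \geq t_0$. If $\tau_x > t$, then
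$X_t \leq y_t$, and $\tau_x > s$ for all $s < t$. Since $\{ \tau_x > s \} \in \F_s$, (\ref{markov}) and (\ref{bounds}) give
\begin{equation}
\label{passage}
\Pr [ \tau_x > t ] \leq \Pr [ A_t (y_t) ] + \sum_{s=0}^{t-1} \Pr [ \tau_x > s , \, \Delta_s^- > y_t ]
\leq K t^{-q} m_t .
\end{equation}
Hence $m_{t+1} \leq ( 1 + K t^{-q} ) m_t$, and so $m_t$ is bounded, because $q > 1$.
Now (\ref{passage}) gives $\Pr [ \tau_x > t ] = O ( t^{-q} )$ for every $q \in (1, \beta/\alpha)$, and (iii) follows.
\end{proof}

\end{document}
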